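# An Exponentially Small Spin Gap in a One Dimensional Kondo Insulator with a Kondo Hole

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the spin gap of the half-filled Kondo chain, with or without a Kondo hole, is at most $\exp[-ct/(J\sqrt{\ln(t/J)})]$ in the thermodynamic limit when the exchange $J$ is small. The f-spins keep nearly saturated antiferromagnetic correlations over exponentially long distances. An exponentially small staggered field induces a magnetization of order one, even in the presence of very dilute holes. The level introduced by a hole lies within $o(J)$ of the edge of the quasiparticle gap, and the conduction spin on every site tends to zero with $J$. The main tool is an infrared bound derived from the hopping term alone.

## I. Introduction

A Kondo hole is a site of a Kondo lattice that has a conduction orbital but no f-spin. Yu [1] studied one such hole in half-filled chains of up to 24 sites with the density matrix renormalization group (DMRG). For small $J$ the spin gap was smaller than the charge gap, the midgap states moved toward the gap edges, and the hole's spin left the conduction orbitals. On 4 and 6 sites the hole also reduced the staggered susceptibility. Small $J$ is the hardest regime numerically, because the f-spins are almost degenerate.

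Maruyama, Shibata and Ueda [2] extended the numerical study of the hole. For the chain without holes, Tsvelik's semiclassical theory [3] predicts an exponentially small spin gap, with a logarithmic correction in the exponent. Shibata *et al.* [4] fitted DMRG data to $\exp(-1/1.4\rho J)$, where $\rho=1/2\pi t$. It has been proved that the ground state is a singlet [5] and that the charge gap is at least the spin gap [6]. We know of no earlier proof that the spin gap is smaller than every power of $J$.

The usual route to long-distance magnetic correlations is an infrared bound [7,8]. The versions for fermions in Ref. [9] complete a square in an explicit nearest-neighbor interaction. The Kondo lattice has no such term, since its RKKY interaction is generated by the electrons.

In this paper we obtain an infrared bound from the anticommutation relations in a spatial transfer matrix. Section II presents the Hamiltonian and the method. Section IIIA proves that the RKKY oscillations persist over exponentially long distances. Section IIIB deduces the bound on the spin gap, and Section IIIC treats a staggered field. Section IIID bounds the effect of the hole on the chemical potential and on the conduction spins. Section IV gives our conclusions.

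## II. Hamiltonian

With hopping $t=1$, the Hamiltonian is

$$H=-\sum_{x\sigma}(c^\dagger_{x\sigma}c_{x+1\sigma}+h.c.)+J{\sum_x}'\,\vec S_x\cdot\vec s_x . \tag{1}$$

Here $\vec S_x$ is an f-spin $1/2$, $\vec s_x=\frac12c_x^\dagger\vec\sigma c_x$, and the prime omits the Kondo holes. The length $L$ is even, and the chain is open or periodic. We take $J>0$ small and put

$$\Lambda=\ln(1/J),\qquad g=J\sqrt\Lambda .$$

The letters $C$ and $c$ denote positive absolute constants.

Let $E(N)$ be the lowest energy with $N$ conduction electrons. The pseudospin raising operator $\sum_x(-1)^xc^\dagger_{x\uparrow}c^\dagger_{x\downarrow}$ commutes with $H$ and with every $\vec S_x$. Hence $E(L)$ and $E(L+1)$ are the lowest energies with even and odd $N$. They differ by at most $C$, as one sees by applying the unitary $c_{x\uparrow}+c^\dagger_{x\uparrow}$.

The spin gap $\Delta_S$ is the lowest energy with total spin $S_0+1$ minus the lowest with total spin $S_0$, both at $N=L$. Here $S_0=0$ without a hole and $S_0=1/2$ with one hole.

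Let $e(J)$ be the ground state energy per site without holes. Cutting and joining chains shows that the ground state energy is $E_0=Le(J)+O(1)$. A *bulk state* is a translation-invariant state of the infinite chain with energy $e(J)$ per site. Finite-chain states with energy $Le(J)+o(L)$, averaged over translations, have bulk states as their limit points.

We use three known facts.

1. A bulk state is a ground state [10]: it is represented by a vector $\psi$ with $H\ge0$ and $H\psi=0$. This includes the odd fermion sector. Otherwise a weak local operation, repeated along the chain, would lower the energy per site.
2. For a local operator $O$ and bounded $\tau$, the operator $O(\tau)=e^{\tau H}Oe^{-\tau H}$ is approximated in norm by local operators, uniformly in $L$ [11].
3. The half-filled chain without holes has a singlet ground state [5].

### A. Transfer Matrix

We use a spatial transfer matrix [12]. Its Hermiticity expresses the reflection positivity of the hopping [13]. Hermitian transfer matrices also underlie the recent gap proofs of Ref. [14].

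Take a periodic ring without holes, with $L\equiv2 \pmod 4$. Introduce Majorana operators by

$$c_{x\uparrow}=\tfrac12i^x(\gamma_x^1+i\gamma_x^2),\qquad c_{x\downarrow}=\tfrac12i^x(\gamma_x^3+i\gamma_x^4).$$

Then $\gamma_{L+1}=-\gamma_1$ and

$$H=-\tfrac i2\sum_{x,a}\gamma^a_x\gamma^a_{x+1}+\sum_xW_x,\qquad W_x=J\vec S_x\cdot\vec s_x .$$

Divide imaginary time into steps of width $2\delta$. A *slot* $\alpha=(j,a)$ is a time step together with a flavor. In the Trotter formula, let this slot carry the product of $i\delta\gamma^a_x\gamma^a_{x+1}$ over a set of nontouching bonds, summed over all such sets. This sum equals $1+i\delta\sum_x\gamma^a_x\gamma^a_{x+1}+O(\delta^2)$.

Inside the time-ordered trace, the $\gamma_x(\alpha)$ may then be treated as Grassmann variables. For a set $A$ of slots, let $\gamma_x(A)$ be their ordered product. For a matrix $O(A,A')$ connecting sets of equal parity $p\in\{0,1\}$, define

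$$\mathcal S_x(O)=\sum_{A,A'}O(A,A')\,i^p\delta^{(|A|+|A'|)/2}\,\gamma_x(A)\gamma_{x+1}(A').$$

The factor carried by the bond $(x,x+1)$ is $\prod_\alpha[1+i\delta\gamma_x(\alpha)\gamma_{x+1}(\alpha)]=\mathcal S_x(1)$.

Now put $\mathcal S_x(O_x)$ on each bond. The trace factorizes over sites, and all the sets must have the same parity. Moving the last monomial to the front gives $(-1)^p$, which cancels the sign from $\gamma_{L+1}=-\gamma_1$. The trace therefore equals ${\rm Tr}\prod_x(O_xQ)$, where

$$Q(A,A')=i^p\delta^{(|A|+|A'|)/2}\,{\rm tr}_{\rm site}\,\mathcal T\big[e^{-\beta W}\gamma(A)\gamma(A')\big]$$

for disjoint $A,A'$, and $Q(A,A')=0$ otherwise.

The antilinear automorphism that fixes each $\gamma^a$ and reverses $\vec S$ also reverses $\vec s$. It therefore fixes $W$, so the site traces are real. Interchanging $A$ and $A'$ gives $(-1)^p$. Thus $Q=Q^\dagger$, and Hölder's inequality gives

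$$\Big|{\rm Tr}\prod_x(O_xQ)\Big|\le{\rm Tr}\,Q^L\xrightarrow[\delta\to0]{}{\rm Tr}\,e^{-\beta H}\qquad\text{if all }\|O_x\|\le1. \tag{2}$$

The sets $A$ label a Fock space with creation operators $\chi^\dagger_\alpha$. The definition of $\mathcal S_x$ gives

$$\begin{aligned}
\mathcal S_x(\chi^\dagger_\alpha\chi^\dagger_{\alpha'}O)&=\delta\,\gamma_x(\alpha)\gamma_x(\alpha')\,\mathcal S_x(O),\\
\mathcal S_x(O\chi_{\alpha'}\chi_\alpha)&=\delta\,\gamma_{x+1}(\alpha)\gamma_{x+1}(\alpha')\,\mathcal S_x(O),\\
\mathcal S_x(\chi^\dagger_\alpha O\chi_{\alpha'})&=i\delta\,\gamma_x(\alpha)\gamma_{x+1}(\alpha')\,\mathcal S_x(O).
\end{aligned}\tag{3}$$

So a normal-ordered even polynomial in $\chi^\dagger,\chi$ on a bond is an insertion of physical fields. For polynomials of fixed degree with bounded kernels, the restriction that fields not share a slot changes the result by $O(\delta)$.

### B. Infrared Bound

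Let $K(\tau,\tau')$ be a real, symmetric, square-integrable kernel on $[-T,T]^2$, with $K(-\tau,-\tau')=K(\tau,\tau')$. Write $K^2$ for its operator square, and define

$$B_x=\iint K(\tau,\tau')\,c_x^\dagger(\tau)\sigma^zc_x(\tau')\,d\tau\,d\tau',$$

$$\Xi_x=2\,{\rm Tr}K^2-\iint K^2(\tau,\tau')\big[c_x^\dagger(\tau)c_{x+1}(\tau')+c^\dagger_{x+1}(\tau')c_x(\tau)\big]d\tau\,d\tau' .$$

**Lemma 1.** *In every bulk state, for real finitely supported $b_x$,*

$$\Big\langle\mathcal T\Big(\sum_xb_x(B_x+B_{x+1})\Big)^2\Big\rangle\le\langle\mathcal T\,\Xi_0\rangle\sum_xb_x^2 . \tag{4}$$

*Proof.* Time-ordered correlations are bounded because $H\geq 0$, so both sides are continuous in $K$. We may therefore assume that $K$ has finite rank and continuous eigenfunctions.

Let $\Sigma$ be the antisymmetric flavor matrix whose nonzero entries above the diagonal are $\Sigma^{12}=1$ and $\Sigma^{34}=-1$. Then $B_x=\frac i4\iint K\gamma_x\Sigma\gamma_x$. Put

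$$k_{ja,j'a'}=\delta K(\tau_j,\tau_{j'})\Sigma^{aa'},\qquad P=\sum k_{\alpha\alpha'}\chi^\dagger_\alpha\chi^\dagger_{\alpha'} .$$

By (3), $iP$ inserts $B_x$ and $iP^\dagger$ inserts $B_{x+1}$. The commutator

$$[P^\dagger,P]=2\,{\rm Tr}\,k^Tk-4\chi^\dagger kk^T\chi$$

inserts $\Xi_x$.

Choose the unitary matrices $O_x=\exp[isb_x(P+P^\dagger)]$, with $s$ real. Since $K$ has finite rank, they insert a polynomial of bounded degree. As $\delta\to0$ it converges to a time-ordered operator $X(s)$. Normal ordering gives

$$X(0)=1,\qquad X''(0)=\mathcal T\Big[\Big(\sum_xb_x(B_x+B_{x+1})\Big)^2-\sum_xb_x^2\,\Xi_x\Big].$$

It is enough to prove that $\langle X(s)\rangle\le1$ for every $s$.

The operator $X=X(s)$ conserves charge. It is a real polynomial in bilinears $i\gamma\gamma'$ and is unchanged by $\tau\to-\tau$, so it is Hermitian. Repeat the insertion in $2j$ consecutive time windows, apply (2), and let $j\to\infty$. On the ring this gives

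$$\|e^{-T(H-E_0)}Xe^{-T(H-E_0)}\|\le1 .$$

The same bound holds for the joint insertion of several translates of $X$ on disjoint bonds.

Let $\bar X$ be the average of all translates of $X$, and fix $n$. As $L\to\infty$, all but a vanishing fraction of the terms in $\bar X^{2n}$ have widely separated factors. By fact 2, each such term differs from the joint insertion by $o(1)$ in norm. If $\Pi_E$ projects onto $H-E_0\le E$, it follows that

$$\|\bar X^n\Pi_E\|\le e^{TE}+o(1).$$

Restrict the bulk state to $L$ sites and regard it as a state of the ring. Its mean value of $H-E_0$ is at most $C$. For $\theta>0$, the square root of the probability that $|\bar X|>1+\theta$ is therefore at most

$$(1+\theta)^{-n}(e^{TE}+o(1))+\sqrt{C/E}.$$

Let $L$, $n$ and $E$ tend to infinity, in that order. By fact 2, $\bar X$ stays bounded and its mean tends to $\langle X\rangle$. Hence $\langle X\rangle\le1$. ∎

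A chain with a hole is not reflection positive about a general bond. The last part of the proof is what lets us use (4) for such a chain.

### C. Green's Function

Fix a bulk state. For two-component spinors $\phi,\phi'$ of odd operators, define

$$(\phi,\phi')=\tfrac12\sum_\sigma\langle\{\phi_\sigma^\dagger,\phi'_\sigma\}\rangle,\qquad\mathcal L\phi=[\phi,H],\qquad R=(i\omega-\mathcal L)^{-1}.$$

The operator $\mathcal L$ is self-adjoint, so $\|R\|\le1/|\omega|$. With $V_x=\frac J2\vec\sigma\cdot\vec S_x$, we have $\mathcal Lc_x=-c_{x-1}-c_{x+1}+V_xc_x$.

For $\omega>0$ the free Green's function is

$$G_0(r)=\frac{(i\lambda)^{|r|}}{i\sqrt{\omega^2+4}},\qquad\lambda=\frac{\sqrt{\omega^2+4}-\omega}2 .$$

Negative frequencies are treated in the same way, with $G_0$ conjugated. Put $w_r=|G_0(r)|^2$. Then

$$G_0(r)^2=-(-1)^rw_r,\qquad w\equiv\sum_rw_r=\frac1{\omega\sqrt{\omega^2+4}},\qquad\sum_r|G_0(r)|\le \frac C\omega .$$

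**Lemma 2.** *Uniformly in $x$ and $y$,*

$$F_{xy}\equiv(c_0,R\,\vec\sigma\cdot\vec S_y\,c_x)=\frac J2\sum_rG_0(r)G_0(r-x)\langle\vec S_r\cdot\vec S_y\rangle+O\Big(\frac{J^2}{\omega^2}+\frac J{\sqrt\omega}\Big). \tag{5}$$

*The local Green's function $G=(c_0,Rc_0)$ satisfies*

$$G-G_0(0)=\frac J2\sum_xG_0(x)F_{xx},\qquad|G-G_0(0)|\le CJ^2w/\omega . \tag{6}$$

*Proof.* Set $u_x=\sum_rG_0(r-x)c_r$ and $d_x=\sum_rG_0(r-x)V_rc_r$. Then

$$(i\omega-\mathcal L)u_x=c_x-d_x . \tag{7}$$

Terms on different sites anticommute, so $u_x$ and $d_x$ have operator norms at most $C\sqrt w$ and $CJ\sqrt w$. Let a bar denote conjugation of the coefficients $G_0$. By (7), for any $\phi$,

$$(c_0,R\phi)=(\bar u_0,\phi)+(\bar d_0,R\phi).$$

For $\phi=\vec\sigma\cdot\vec S_yc_x$ or $\phi=d_0$, the first term vanishes because $\vec\sigma$ is traceless. Together with $Rc_0=u_0+Rd_0$, this proves (6).

Equation (7) and $\|[\vec S_y,H]\|\le CJ$ also give

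$$\|R\,\vec\sigma\cdot\vec S_yc_x-\vec\sigma\cdot\vec S_yu_x\|\le CJ\sqrt w/\omega .$$

Thus $F_{xy}=(\bar d_0,\vec\sigma\cdot\vec S_yu_x)+O(J^2w/\omega)$. In this inner product, each site $r\ne y$ of $\bar d_0$ gives exactly the corresponding term of (5). The site $r=y$ contributes $O(J\sqrt w)$, both here and in (5). Finally, $w\le1/2\omega$. ∎

## III. Results

### A. RKKY Oscillations

Define the staggered moment of a block by

$$\vec n_\ell=\frac1\ell\sum_{x=1}^\ell(-1)^x\vec S_x,\qquad m_\ell^2=\langle\vec n_\ell^{\,2}\rangle .$$

In a Néel product state, $m_\ell^2\to1/4$ as $\ell\to\infty$.

**Theorem 1.** *For every $\epsilon>0$ there are $C_\epsilon,J_\epsilon>0$ such that, for $0<J<J_\epsilon$, every bulk state satisfies*

$$m_\ell^2\ge\tfrac14-\epsilon-C_\epsilon\,g\ln\ell\qquad\text{for all }\ell. \tag{8}$$

We first obtain order at distances near $1/J$ from the energy. We then carry it to long distances with Lemma 1. Averaging over spin rotations does not change $m_\ell$, so we assume that the state is rotation invariant.

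*Step 1: short distances.* Put

$$q(r)=(-1)^r\langle\vec S_0\cdot\vec S_r\rangle,\qquad\Phi(\omega)=\sum_rw_rq(r).$$

The scalar product of $\vec S_0$ with a sum of $n$ other spins has norm at most $n/4+1/2$ [15]. Apply this to the level sets of $\lambda^{2|r|}$, separately for even and odd $r\neq0$. The result is

$$D(\omega)\equiv\tfrac14w+2w_0-\Phi\ge0 .$$

Also $|\Phi|$ and $D$ are at most $Cw$.

The energy per site is $\sum_\sigma\langle c^\dagger_{0\sigma}\mathcal Lc_{0\sigma}\rangle$. Since $(c_0,\mathcal Lc_0)=0$, it equals $-(c_0,|\mathcal L|c_0)$. Consequently

$$e(0)-e(J)=\frac2\pi\int_0^\infty y(\omega)\,d\omega,\qquad y={\rm Re}\,i\omega\,[G_0(0)-G].$$

For $\omega<J$ we have $y\le\omega/2$, because ${\rm Re}\,i\omega G\ge0$. For $\omega>1$, (6) gives $|y|\le CJ^2/\omega^2$. In between, use (5), (6) and the identity $\sum_xG_0(x)G_0(x+r)=-\partial G_0(r)/\partial(i\omega)$. They give

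$$y=-\frac{J^2}8\,\omega\,\Phi'(\omega)+O\Big(\frac{J^3}{\omega^2}+\frac{J^2}{\sqrt\omega}\Big).$$

Integrating by parts,

$$e(0)-e(J)\le\frac{J^2\Lambda}{32\pi}-\frac{J^2}{4\pi}\int_J^1D\,d\omega+CJ^2. \tag{9}$$

A trial state with the f-spins in a Néel configuration gives

$$e(J)\le-\int_0^{2\pi}\frac{dk}{2\pi}\sqrt{4\cos^2k+J^2/16}=e(0)-\frac{J^2\Lambda}{32\pi}+O(J^2).$$

The logarithmic terms agree, so

$$\int_J^1D\,d\omega\le C,\qquad0\le e(0)-e(J)\le CJ^2\ln(1/|J|). \tag{10}$$

The second bound holds for either sign of $J$, by the same proof.

Using the bulk state as a trial state at coupling $2J$ gives $-J\langle\vec S_0\cdot\vec s_0\rangle\le e(J)-e(2J)\le Cg^2$. The double commutator sum rule then gives, for real $\xi_x$,

$$\Big\|H^{1/2}\sum_x\xi_xS^z_x\psi\Big\|^2=-\frac J3\langle\vec S_0\cdot\vec s_0\rangle\sum_x\xi_x^2\le Cg^2\sum_x\xi_x^2 . \tag{11}$$

*Step 2: choice of kernel.* For $J\le\Omega\le1$, let

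$$f(E)=\frac{\Omega^2E^2}{(E+\Omega)^4}=\int_0^\infty\kappa(u)e^{-uE}du,\qquad\kappa(u)=\frac{\Omega^2}6\frac{d^2}{du^2}(u^3e^{-\Omega u}).$$

Then $|\kappa(u)|\le C\Omega e^{-\Omega u/2}$. The Fourier transform of $\kappa(|u|)$ is $\hat K(\omega)=2\,{\rm Re}f(i\omega)$. It satisfies

$$|\hat K(\omega)|\le2\min\Big(\frac\omega\Omega,\frac\Omega\omega\Big)^2,\qquad\int_0^\infty\hat K\,\frac{d\omega}\omega=2\int_0^\infty f(E)\frac{dE}E=\frac13 . \tag{12}$$

Fix a large number $M$, and take $J$ small depending on $M$. Average over $\Omega\in[MJ,M^2J]$ with weight $d\Omega/\Omega$. By (10) and (12), some $\Omega$ in this interval satisfies

$$\int_0^\infty|\hat K|\,D\,d\omega\le C/\ln M. \tag{13}$$

Here the ranges $\omega<J$ and $\omega>1$ contribute only $O(M^{-2}+\Omega^2)$. We fix this $\Omega$ and define

$$v_x=\sum_{\sigma=\pm}\sigma\,\big[c^\dagger_{x\sigma}f(H)c_{x\sigma}-c_{x\sigma}f(H)c^\dagger_{x\sigma}\big]\psi .$$

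*Step 3: the infrared bound for $v_x$.* We claim that, for $\xi_x=b_x+b_{x-1}$,

$$\Big\|H^{-1/2}\sum_x\xi_xv_x\Big\|^2\le C\Omega^2\sum_xb_x^2+C\Omega\Lambda^2\Big(\sum_x|\xi_x|\Big)^2. \tag{14}$$

To prove it, use $K(\tau,\tau')=\kappa(|\tau-\tau'|)$ in (4), divide by $2T$, and let $T\to\infty$.

On the right side, the equation of motion for $c_0$ gives

$$\frac{\langle\mathcal T\,\Xi_0\rangle}{2T}\to\frac1\pi\int_{-\infty}^\infty\hat K^2\big[1-(c_0,R(c_1+c_{-1}))\big]d\omega=\frac1\pi\int_{-\infty}^\infty\hat K^2\Big[i\omega G-\frac J2F_{00}\Big]d\omega .$$

By (6), $|\omega G|\le|\omega|/2+CJ^2/|\omega|$. With (5) and (12), the integral is at most $C\Omega^2$.

On the left side, each of the two bilinears spans a time interval. Consider first the terms in which these intervals overlap. Put $\eta(s)=\min(1,\sqrt{J+1/s})$. Equation (7) with $\omega=J+1/s+1/s'$ gives

$$\|e^{-sH}c_{x\sigma}e^{-s'H}\|\le C[\eta(s)+\eta(s')].$$

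The same holds for $c^\dagger_{x\sigma}$. Let $s_1,s_2,s_3$ be the gaps between the four ordered times, and write $\eta_i=\eta(s_i)$. The lengths of two overlapping intervals add up to at least $s_1+s_2+s_3$. For any pair of sites, the contribution per unit time is therefore at most

$$C\Omega^2\iiint e^{-\Omega(s_1+s_2+s_3)/2}\,\eta_1(\eta_1+\eta_2)(\eta_2+\eta_3)\eta_3\,ds_1ds_2ds_3\le C\Omega\Lambda^2 .$$

We used that $\int e^{-\Omega s/2}\eta^j\,ds$ is at most $C/\Omega$, $C/\sqrt\Omega$ and $C\Lambda$ for $j=0,1,2$.

With $v=\sum_x\xi_xv_x$, the nonoverlapping terms equal

$$2\int_0^{2T}(2T-s)\langle v,e^{-sH}v\rangle\,ds+O\Big(1+\int_0^{2T}\|e^{-sH}v\|\,ds\Big).$$

The error comes from cutting off the tail of $\kappa$ at $\pm T$, and its constant is independent of $T$. A component of $v$ in $\ker H$ would make this expression grow as $T^2$, contradicting (4). So the error is $o(T)$, and the expression divided by $2T$ tends to $2\|H^{-1/2}v\|^2$. This proves (14).

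*Step 4: relation of $v_x$ to the f-spins.* Define

$$\Gamma(\ell)=-3\,{\rm Re}\Big\langle n^z_\ell\psi,\ \frac1\ell\sum_{x=1}^\ell(-1)^xv_x\Big\rangle .$$

We have $\int\frac{d\omega}{2\pi}\hat K(\omega)/(i\omega-E)=-{\rm sgn}(E)f(|E|)$. Rotation invariance then gives the exact identity

$$3\,{\rm Re}\langle S^z_y\psi,v_0\rangle=\frac1\pi\int_{-\infty}^\infty\hat K\,{\rm Re}F_{0y}\,d\omega .$$

By (5) and (12),

$$\Gamma(\ell)=\frac J\pi\int_0^\infty\hat K\sum_rw_rq_\ell(r)\,d\omega+O\Big(\frac JM+J\sqrt\Omega\Big),$$

where $q_\ell(r)=\ell^{-2}\sum_{x,y=1}^\ell q(x-y+r)$. Equation (12) also gives $\int_0^\infty\hat Kw\,d\omega=1/6+O(\Omega)$.

For $\ell=1$, the sum over $r$ is $\Phi=w/4+2w_0-D$, and we use (13). For $\ell\ge1/J$, we use $|q_\ell(r)-m_\ell^2|\le2|r|/\ell$ and $\sum_r|r|w_r\le1/\omega^2$. The results are

$$\frac{6\pi}J\Gamma(1)=\frac14+O\Big(\frac1{\ln M}+\sqrt\Omega\Big),\qquad\frac{6\pi}J\Gamma(\ell)=m_\ell^2+O\Big(\frac1M+\sqrt\Omega\Big). \tag{15}$$

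*Step 5: doubling the block.* Let $\xi_x=(-1)^x/2\ell$ on one block of length $\ell$, and $\xi_x=-(-1)^x/2\ell$ on the next. Translation invariance gives

$$\Gamma(\ell)-\Gamma(2\ell)=-3\,{\rm Re}\Big\langle\sum_x\xi_xS^z_x\psi,\ \sum_x\xi_xv_x\Big\rangle .$$

We have $\xi_x=b_x+b_{x-1}$ with $b_x=(-1)^x\sum_{y\le x}(-1)^y\xi_y$. These coefficients satisfy

$$\sum b_x^2\le\ell,\qquad\sum\xi_x^2=1/2\ell,\qquad\sum|\xi_x|=1 .$$

As in Ref. [8], we combine the sum rule (11) and the infrared bound (14) by the Schwarz inequality:

$$|\Gamma(\ell)-\Gamma(2\ell)|\le Cg\big(\Omega+\Lambda\sqrt{\Omega/\ell}\,\big).$$

Sum over powers of two and use (15). For every power of two $\ell\ge1/J$,

$$m_\ell^2\ge\frac14-\frac C{\ln M}-CM\Lambda^{3/2}\sqrt J-CM^2g\ln\ell .$$

For arbitrary $\ell$, choose a power of two $\ell'\in[\ell/J,2\ell/J]$. Cutting the longer block into blocks of length $\ell$ gives $m_{\ell'}\le m_\ell+J$. Since $g\Lambda\to0$, (8) follows by taking first $M$ large and then $J$ small. ∎

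In particular, there is $c_1>0$ such that, for small $J$, every bulk state has

$$m_\ell^2\ge1/5\qquad\text{at }\ell=\lceil e^{c_1/g}\rceil. \tag{16}$$

### B. Spin Gap

**Theorem 2.** *For all sufficiently small $J>0$, on open or periodic chains with no Kondo hole or with one hole at any site,*

$$\limsup_{L\to\infty}\Delta_S\le\exp\Big[-\frac{c}{J\sqrt{\ln(1/J)}}\Big]. \tag{17}$$

*Proof.* Let $\psi_L$ be a lowest state with $N=L$ and $S=S^z=S_0$, and let $E$ be its energy. By fact 3, $E\le Le(J)+C$. With a hole, the trial state for this bound is the singlet with the f-spin at the hole projected onto spin up.

The translation averages of $\psi_L$ therefore have only bulk states as limit points. By (16), for large $L$ some block of $\ell$ sites avoids the hole and has $\langle\vec n_\ell^{\,2}\rangle\ge1/6$.

We use a trial state of the Horsch–von der Linden type [16]. Put $\vec{\mathcal N}=\ell\vec n_\ell$ on that block. The vector $\mathcal N^+\psi_L$ has spin $S_0+1$. Rank-two tensors have zero expectation when $S_0\le1/2$, so

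$$\|\mathcal N^+\psi_L\|^2\ge\tfrac23\langle\vec{\mathcal N}^2\rangle-\ell/2\ge c\ell^2 .$$

Only the exchange terms in the block fail to commute with $\vec{\mathcal N}$. Hence

$$\langle\mathcal N^-(H-E)\mathcal N^+\rangle+\langle\mathcal N^+(H-E)\mathcal N^-\rangle=\langle[\mathcal N^-,[H,\mathcal N^+]]\rangle\le CJ\ell .$$

We may assume $\Delta_S\ge0$. The second term on the left is then nonnegative, because $\mathcal N^-\psi_L$ contains only spins $S_0$ and $S_0+1$. Thus $\Delta_S\le CJ/\ell$, which proves (17). ∎

The trial state has the same pseudospin as $\psi_L$. The bound therefore also holds when the excitation is required to preserve pseudospin, as in Ref. [1].

### C. Susceptibility

Add a staggered field $-h\sum_x'(-1)^xS_x^z$ acting on the f-spins.

**Theorem 3.** *There are $c,c'>0$ such that the following holds for small $J$. Suppose that $h\ge e^{-c/g}$ and that Kondo holes occupy at most a fraction $e^{-c/g}$ of the sites, in any arrangement. Then, for large $L$, every half-filled ground state has staggered f-spin magnetization at least $c'$ per site.*

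*Proof.* Take $\ell$ from (16). Let $\rho$ be the restriction of a rotation-invariant bulk state to $\ell$ sites, and put $n=n^z_\ell$. The energy of $\rho$ is within $C$ of the ground state energy of the open block. Since $\|[n,H]\|\le CJ$, the same is true of $e^{\pm in}\rho e^{\mp in}$. By the triangle inequality, it is also true of the normalized state

$$\rho'\propto(1+\sin n)\rho(1+\sin n).$$

Odd functions of $n$ have zero mean in $\rho$, and $|n|\le1/2$. So the mean of $n$ in $\rho'$ is at least $\frac89\langle n\sin n\rangle$. By (16), this exceeds a positive constant $2c'$.

Tile the chain with copies of $\rho'$ and discard the f-spins at the holes. If the hole fraction is $p$, the energy per site is at most

$$e(J)-2c'h+C/\ell+Cp(J+h)+o(1).$$

The field preserves pseudospin, so this also bounds the ground state energy at half filling. Any state with staggered magnetization $m$ has energy per site at least $e(J)-hm-CpJ-o(1)$. Comparing the two bounds, with $c=c_1/2$, gives $m\ge c'$. ∎

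At $h=e^{-c/g}$ the response $m/h$ is exponentially large. Holes at these concentrations do not destroy it.

### D. Chemical Potential and Conduction Spin

Let $\mu=E(L+1)-E(L)$. Without a hole, $\mu$ is the upper edge of the quasiparticle gap. With a hole, it is the position $\mu_{\rm hole}$ of the upper midgap state.

**Theorem 4.** *Let $J$ be small. On every sufficiently long periodic ring with $L\equiv2\pmod4$ and one hole,*

$$|\mu_{\rm hole}-\mu|\le CJ^{3/2}\sqrt\Lambda .$$

*In each half-filled ground state of this ring, $|\langle s_x^z\rangle|\le CJ\Lambda$ on every site, including the hole.*

*Proof.* Let $H$ be the Hamiltonian without the hole. Inserting $(-1)^N$ in the trace puts $-\gamma^1\gamma^2\gamma^3\gamma^4$ in each site trace and leaves the transfer matrix Hermitian. Thus ${\rm Tr}(-1)^Ne^{-\beta H}\ge0$, and $E(L)=E_0$.

For the momentum $k$ nearest $\pi/2$, the unitary $c_{k\uparrow}+c^\dagger_{k\uparrow}$ changes the energy by at most $C(J+1/L)$. So $0\le\mu\le CJ$ for large $L$.

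Now replace $W$ by $W'$ at one site, giving a transfer matrix $Q'$ there. Hölder's inequality gives

$$|{\rm Tr}\,Q'Q^{L-1}|\le[{\rm Tr}(Q'Q'^\dagger)^{L/2}]^{1/L}\,[{\rm Tr}\,Q^L]^{1-1/L}.$$

The ground state energy therefore drops by at most $e(J)-e'+o(1)$. Here $e'$ is the energy per site of the chain in which $W'$ alternates with its image under the antilinear map of Section IIA.

First take $W'=(1\mp1/\theta)W$, with $\sqrt J\le\theta\le1/2$. By (10), $e'\ge e(0)-Cg^2/\theta^2$. Hence

$$\pm W_x\le\theta(H-E_0)+Cg^2/\theta . \tag{18}$$

A hole at $x$ has Hamiltonian $H-W_x$, apart from a decoupled spin. Applying (18) at $N=L$ and $N=L+1$ gives $|\mu_{\rm hole}-\mu|\le\theta\mu+Cg^2/\theta$. The choice $\theta=g/\sqrt J$ proves the first claim.

Next take $W'=W\mp Js^z$. The alternating Hamiltonian is the average of a Kondo chain with exchange $2J$ and a free chain in a staggered field $2J$. So $e'\ge e(0)-Cg^2$, and

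$$\pm Js_x^z\le H-E_0+Cg^2 .$$

In a ground state with the hole, (18) with $\theta=1/2$ gives $\langle H-E_0\rangle\le Cg^2$. The second claim follows. ∎

## IV. Conclusions

We have proved that the spin gap of the weakly coupled Kondo insulator is exponentially small in $1/g$, with or without a Kondo hole. The reason is that each doubling of length reduces the squared staggered moment by only $O(g)$. The same correlations produce an exponentially large staggered response. We have also proved two trends seen numerically in Ref. [1]: on the scale $J$ the midgap level approaches the gap edge, and the conduction orbital at the hole loses its polarization.

The bound (17) is one-sided. It does not show that the spin gap is positive, and it is compatible with both forms proposed in Refs. [3] and [4]. We have not bounded the charge gap from below or determined the decay length of the spin density around the hole. The constants have not been evaluated, so the results describe the limit of small $J$ and not any particular coupling used in DMRG.
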